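\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\qq}{{\mathfrak q}}
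\newcommand{\cA}{{\mathcal A}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}

\title{Every graded module occurs in the powers of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the components $M_1,M_2,\dots$ of any finitely generated graded module occur in the quotients $R/I,R/I^2,\dots$ of a single ideal, with perfect cokernels. As a consequence, the embedded primes, the local depths and the first syzygy modules of all powers of an ideal can be prescribed. In particular, we determine the possible functions $n\mapsto \#\Ass R/I^n$, which solves a problem of Rissner and Swanson.
\end{abstract}
\maketitle

\section{Introduction}

Let $I$ be an ideal in a Noetherian ring $R$. For large $n$, the modules $R/I^n$ behave like the components of a finitely generated graded module. Their associated primes and depths become constant \cite{Br1,Br2}, and their Betti numbers become polynomial \cite{Ko}. This paper is concerned with the converse of these theorems.

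\begin{problem}\label{problem}
Which sequences of associated primes, of local depths and of syzygy modules occur for $R/I,R/I^2,R/I^3,\dots$?
\end{problem}

The case of one prime was settled by H\`a, Nguyen, Trung and Trung \cite{HNTT}. Proving a conjecture of Herzog and Hibi \cite{HH}, they showed that the depth of $R/I^n$ at the maximal homogeneous ideal of a polynomial ring can be any eventually constant function. They deduced that this prime can be associated to $I^n$ for any finite or cofinite set of exponents, which answered a question of Ratliff \cite{Ra}.

Less is known about the whole set $\Ass R/I^n$. Its stable value was studied in \cite{BHR,KMOR}, and McAdam and Ratliff \cite{MR} studied which sets of primes can be associated to $I$ but not to its large powers. Even the cardinality is not understood.

\begin{question}[Rissner--Swanson \cite{RS}]\label{question}
Which functions have the form $n\mapsto\#\Ass R/I^n$?
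\end{question}

Every non-increasing positive function occurs \cite{WS}, and fluctuating examples are computed in \cite{RS}, building on \cite{BHH}. These constructions, like that of \cite{HNTT}, use monomial ideals. Monomial ideals cannot give all functions, because once a power of a monomial ideal is primary, so are all higher powers \cite{RS}. As for syzygies, the realization theorems of Bourbaki \cite{Bo}, Bruns \cite{Bru} and Rao \cite{Rao} produce one ideal at a time and do not control its powers.

Our main result, Theorem \ref{main}, prescribes modules rather than numbers. Let $\qq\subset R$ be generated by a regular sequence of length $r+1\ge2$, and let $M=\bigoplus_{n\ge1}M_n$ be \emph{any} finitely generated graded module over $(R/\qq)[X_1,\dots,X_r]$. We construct an ideal $I$ with $\sqrt I=\sqrt\qq$ and exact sequences
\[
0\to M_n\to R/I^n\to C_n\to0\qquad\text{for all } n\ge1,
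\]
where $C_n$ is an iterated extension of copies of $R/\qq$. Thus $R/I^n$ and $M_n$ have the same associated primes outside $\Ass R/\qq$, and the same $\Tor_i$ and $\Ext^i$ for $i\ge r+2$. Theorem \ref{graded} is the version for homogeneous ideals. We obtain the following answers to Problem \ref{problem}.

\begin{itemize}
\item In any Cohen--Macaulay ring, every eventually constant sequence of finite sets of primes of height at least $3$ is the sequence of embedded primes of the powers of an ideal (Theorem \ref{ass}). The answer to Question \ref{question} is that all eventually constant positive functions occur, already in three variables (Corollary \ref{count}).
\item On a normal affine variety the radical of $I$ can also be prescribed, if it has height at least $2$. Outside a fixed finite set of primes, the associated primes of the powers are then arbitrary (Theorem \ref{support}). For $k[x,y,z]$ with $k$ algebraically closed of positive characteristic, we classify all sequences $\Ass R/I^n$ (Corollary \ref{three}).
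\item On a set-theoretic complete intersection of codimension at least $2$ in a regular ring, we characterize the functions $(n,P)\mapsto\depth(R/I^n)_P$ (Theorem \ref{local}).
\item Up to shifts and free summands, the first syzygy modules of the powers of a homogeneous ideal can be any eventually constant sequence of reflexive modules (Theorem \ref{syz}). In particular, the thickenings of one space curve can have any eventually constant sequence of Hartshorne--Rao modules.
\end{itemize}

The starting point is an example of Herzog and Hibi \cite[Theorem 4.1]{HH}, which is also a building block in \cite{HNTT}. There one omits some monomials from a power of $(x,y)$ and restores one of them with a coefficient. The resulting embedded prime is already present in the first power. Our key observation is that a relation can be \emph{delayed}. We add to it a new monomial with coefficient $1$, so that it only eliminates this monomial from a basis. At a chosen power the new monomial falls into the ideal, and the relation takes effect. In this way a whole presentation of $M$ is stored in the generators of $I$.

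Section 2 carries out this idea for a module of polynomials. Section 3 turns that module into an ideal. Sections 4 and 5 contain the consequences.

All rings are commutative and Noetherian, and $\NN=\{1,2,\dots\}$. Standard facts on depth and on integral closure can be found in \cite{BH} and \cite{HS}.

\section{Powers of a module of polynomials}

In this section $B$ is a ring, $A=B[X_1,\dots,X_r]$ is a standard graded polynomial ring with $r\ge1$, and $t=X_1$. We write $A_{[a,b]}=A_a\oplus\dots\oplus A_b$. For a $B$-submodule $V\subseteq A$, let $V^n$ be the $B$-span of the products of $n$ elements of $V$.

Let $M=\bigoplus_{n\ge1}M_n$ be a finitely generated graded $A$-module. Fix a presentation
\[
M=F/(\rho_1,\dots,\rho_q),\qquad F=\bigoplus_{i=1}^pA\varepsilon_i,\qquad
\rho_j=\sum_{i=1}^p\varphi_{ij}\varepsilon_i\in F_{b_j},
\]
where $\deg\varepsilon_i=a_i\ge1$ and $b_j\ge1$. We allow $\rho_j=0$. Put
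\[
N=\max\{1,b_1,\dots,b_q\},\qquad \omega=p+q+1,\qquad H=2N\omega,\qquad d=2H.
\]
The integers $0$, $1,\dots,q$ and $-1,\dots,-p$ are distinct modulo $\omega$.

A monomial of degree $m$, regarded as an element of $A_{[n,dn]}$, is said to have \emph{level} $m-n$. Levels are non-negative, and they add under the multiplication
\[
A_{[n,dn]}\times A_{[n',dn']}\to A_{[n+n',d(n+n')]}.
\]
Let $D_n=A_{[n+H,dn]}$ be the span of the monomials of level at least $H$.

Define an $A$-linear map $\iota\colon F\to A$ by $\iota(\varepsilon_i)=t^{a_i+H-i}$. The $B$-module $F_n$ has the basis $\{\mu\varepsilon_i\}$, where $\mu$ is a monomial of degree $n-a_i$. The images $\iota(\mu\varepsilon_i)$ are distinct monomials of $A_{[n,dn]}$, since $\iota(\mu\varepsilon_i)$ has level $H-i$. Finally, set
\begin{equation}\label{uj}
w=t^{\omega+1},\qquad u_j=\frac{t^{b_j+H+j}+\iota(\rho_j)}{w^{b_j-1}}\quad(1\le j\le q).
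\end{equation}
We call $c_j=t^{b_j+H+j}/w^{b_j-1}$ the \emph{marker} of $u_j$.

\begin{lemma}\label{levels}
Each $u_j$ belongs to $A_{[1,d]}$. Its marker has level $H+j-(b_j-1)\omega$, and its other terms have levels $H-i-(b_j-1)\omega$ with $1\le i\le p$. All these levels exceed $H/2$.
\end{lemma}

\begin{proof}
The numerator in \eqref{uj} is divisible by $t^{H-p}$. The denominator is a power of $t$ of degree at most $2\omega(N-1)=H-2\omega$. Hence $u_j$ is a polynomial. The terms of the numerator have degrees $b_j+H+j$ and $b_j+H-i$, which gives the stated levels. Since $1\le i,j<\omega$ and $b_j\le N$, these lie strictly between $H-N\omega=H/2$ and $H+\omega\le d$.
\end{proof}

The module which encodes $M$ is
\begin{equation}\label{V}
V=A_1+Bw+Bu_1+\dots+Bu_q+D_1\ \subseteq\ A_{[1,d]}.
\end{equation}
Multiplication by $A_1$ preserves levels, and multiplication by $w$ raises them by $\omega$.

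\begin{lemma}\label{generators}
For all $n\ge1$, the module $V^n$ is the sum of $D_n$ and the span of the following elements, where $\mu$ denotes a monomial:
\begin{enumerate}
\item[(a)] $\mu w^k$, with $k\ge0$ and $\deg\mu=n-k$;
\item[(b)] $\mu w^ku_j$, with $0\le k\le b_j-2$ and $\deg\mu=n-1-k$;
\item[(c)] $\mu\,\iota(\rho_j)$, with $\deg\mu=n-b_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A_1D_n=A_{[n+1+H,\,dn+1]}$ and $D_1D_n=A_{[n+1+d,\,d(n+1)]}$. Since $n+1+d\le dn+2$, their sum is $D_{n+1}$. Hence $D_n\subseteq V^n$ by induction.

Consider a product of $n$ of the generators in \eqref{V}. If it has a factor in $D_1$, or two factors among the $u_j$, then it lies in $D_n$ by Lemma \ref{levels}. The remaining products are those in (a) and those of the form $\mu w^ku_j$. If $k\ge b_j$, all terms of $\mu w^ku_j$ have level at least $H-p+\omega>H$, so this product lies in $D_n$. If $k=b_j-1$, it is congruent to $\mu\,\iota(\rho_j)$ modulo $D_n$.
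\end{proof}

Let $\cL$ be the set of integers $\ell$ with $H/2<\ell<H$ which are not divisible by $\omega$. Put
\[
W_n=\bigoplus_{\ell\in\cL}A_{n+\ell}.
\]
The module $\iota(F_n)$ and the elements (b) and (c) lie in $W_n$. Let $U_n$ be the span of (b) and (c).

\begin{proposition}\label{key}
For all $n\ge1$, the map $\iota$ embeds $M_n$ as a direct summand of $W_n/U_n$, and $W_n/U_n$ is a direct summand of $A_{[n,dn]}/V^n$. In both cases there is a complement which is $B$-free with a basis of monomials.
\end{proposition}

\begin{proof}
An element $\mu w^ku_j$ in (b) contains the monomial $\mu w^kc_j$ with coefficient $1$. The level $H+j-(b_j-1-k)\omega$ of this monomial determines $j$ and $k$. Hence different elements in (b) give different monomials $\mu w^kc_j$. All other terms of the elements in (b) have levels congruent to one of $-1,\dots,-p$, so none of them is such a monomial.

Therefore, replacing each $\mu w^kc_j$ by $\mu w^ku_j$ changes the monomial basis of $W_n$ into another basis. The new basis still contains the monomials $\iota(\mu\varepsilon_i)$. It follows that
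\[
W_n=(\text{span of (b)})\oplus\iota(F_n)\oplus E_n,
\]
where $E_n$ is spanned by monomials. The map $\iota$ is injective on $F_n$, and the elements (c) span the image of the kernel of $F_n\to M_n$. Thus $W_n/U_n\cong M_n\oplus E_n$.

The elements (a) are monomials whose levels are divisible by $\omega$. By Lemma \ref{generators}, $A_{[n,dn]}/V^n$ is the direct sum of $W_n/U_n$ and a free module. A basis of the latter consists of the monomials not listed in (a) whose level is less than $H$ and not in $\cL$.
\end{proof}

\section{Construction of ideals with prescribed powers}

Let $x_0,\dots,x_r$ be a regular sequence in a ring $R$, where $r\ge1$. Put
\[
\qq=(x_0,\dots,x_r),\qquad \nn=(x_1,\dots,x_r),\qquad B=R/\qq.
\]
The associated graded ring of $\qq$ is the polynomial ring $B[X_0,\dots,X_r]$. By setting $X_0=1$ we identify $\qq^m/\qq^{m+1}$ with $A_{[0,m]}$. These identifications respect products.

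\begin{lemma}\label{lift}
Let $d\ge 2$, and let $V$ be any $B$-module with $A_1+A_d\subseteq V\subseteq A_{[1,d]}$. Let $I\subseteq\qq^d$ be the preimage of $V$, and let $\fb=\nn\qq^{d-1}+\qq^{d+1}$. For all $n\ge1$ there is an exact sequence
\[
0\to A_{[n,dn]}/V^n\to R/I^n\to R/\fb^n\to0,
\]
and $R/\fb^n$ has a finite filtration with factors isomorphic to $B$.
\end{lemma}

\begin{proof}
We have $x_0^{d-1}\nn+\nn^d+\qq^{d+1}\subseteq I\subseteq\fb$. A monomial of degree $2d+1$ in $x_0,\dots,x_r$ which is not a power of $x_0$ is divisible either by some $x_0^{d-1}x_i$, $i\ge1$, or by a monomial of degree $d$ in $x_1,\dots,x_r$. Hence $I\qq^{d+1}=\fb\qq^{d+1}$, and by induction
\[
J:=\fb^{n-1}\qq^{d+1}=I^{n-1}\qq^{d+1}\subseteq I^n.
\]
Moreover, $\qq\fb^n\subseteq J\subseteq\qq^{dn+1}$ and $\fb^n=\nn^n\qq^{(d-1)n}+J$. So $\fb^n/J$ is a $B$-module generated by the monomials of degree $dn$ which have degree at least $n$ in $x_1,\dots,x_r$. These are linearly independent in $\qq^{dn}/\qq^{dn+1}$. Thus the natural map identifies $\fb^n/J$ with $A_{[n,dn]}$, and $I^n/J$ with $V^n$. This gives the exact sequence.

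Regard $R$ as an algebra over $\Lambda=\ZZ[X_0,\dots,X_r]$ by $X_i\mapsto x_i$. Then $\fb^n$ is extended from a monomial ideal $\fb'$ which contains all monomials of degree $(d+1)n$. Adjoining one monomial at a time, we filter $\Lambda/\fb'$ by copies of $\ZZ=\Lambda/(X_0,\dots,X_r)$. Since $\Tor_1^\Lambda(\ZZ,R)=H_1(x_0,\dots,x_r;R)=0$, tensoring with $R$ gives the required filtration.
\end{proof}

\begin{theorem}\label{main}
Let $\qq\subset R$ be generated by a regular sequence of length $r+1\ge2$. Let $M=\bigoplus_{n\ge1}M_n$ be a finitely generated graded module over $(R/\qq)[X_1,\dots,X_r]$. Then there exist an ideal $I$ with $\sqrt I=\sqrt\qq$ and exact sequences
\[
0\to M_n\to R/I^n\to C_n\to0\qquad(n\ge1),
\]
where $C_n\neq0$ has a finite filtration with factors isomorphic to $R/\qq$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lift} to the module $V$ in \eqref{V}. By Proposition \ref{key}, $\fb^n/I^n$ is the direct sum of $M_n$ and a free $B$-module. The cokernel $C_n$ of $M_n\to R/I^n$ is an extension of $R/\fb^n$ by this free module.
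\end{proof}

\begin{remark}\label{monomials}
The proof shows that each generator $\mu\varepsilon_i$ of $M_n$ is sent to the class of a monomial in $x_0,\dots,x_r$, and that the filtration of $C_n$ is obtained by adjoining one such monomial at a time. All these monomials have degree at most $(d+1)n$.
\end{remark}

After adjoining variables, the theorem applies to every module.

\begin{corollary}\label{every}
Let $B$ be a ring, and let $M=\bigoplus_{n\ge1}M_n$ be a finitely generated graded module over a standard graded $B$-algebra. There is an ideal $I$ in a polynomial ring $R$ over $B$ such that, for all $n\ge1$, the $B$-module $R/I^n$ is the direct sum of $M_n$ and a free module of finite rank.
\end{corollary}

\begin{proof}
Regard $M$ as a module over some $B[X_1,\dots,X_r]$ with $r\ge1$, and take $R=B[x_0,\dots,x_r]$. Then $C_n$ is $B$-free, so the sequence splits over $B$.
\end{proof}

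\begin{example}
Let $B=k[z]$ and $r=1$. Let $M_2=B/(z)$ and $M_n=0$ for $n\ne2$. There are one generator $\varepsilon$ of degree $2$ and two relations $z\varepsilon$, $t\varepsilon$. So $\omega=4$, $H=24$, $d=48$, and
\[
w=t^5,\qquad u_1=t^{22}+zt^{20},\qquad u_2=t^{19}+t^{16}.
\]
The corresponding ideal of $k[x,y,z]$ is
\[
I=(x^{47}y,\ x^{43}y^5,\ x^{26}y^{22}+zx^{28}y^{20},\ x^{29}y^{19}+x^{32}y^{16})+y^{25}(x,y)^{23}+(x,y)^{49}.
\]
Its power $I^n$ is primary if and only if $n\ne2$. The embedded prime of $I^2$ is created by $wu_1\equiv zt^{25}$ modulo $D_2$. It is removed from $I^3$ by $w^2u_2\equiv t^{26}$ modulo $D_3$.
\end{example}

The ideal in this example is not homogeneous in the standard grading. We correct this by multiplying the terms of $u_j$ by powers of a variable. In the next theorem each $M_n$ is a graded $S$-module, and the maps $X_i\colon M_n\to M_{n+1}$ preserve this grading, which we call the \emph{internal} grading.

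\begin{theorem}\label{graded}
Let $S$ be a standard graded polynomial ring over a field, and let $r\ge1$. Let $M=\bigoplus_{n\ge1}M_n$ be a finitely generated bigraded $S[X_1,\dots,X_r]$-module with non-negative internal degrees. Assume that $\fa M=0$ for a proper homogeneous ideal $\fa\subset S$ of height at least $r+1$. Then there exist a homogeneous ideal $I$ of height $r+1$, an integer $s$, and graded exact sequences
\[
0\to M_n(-sn)\to S/I^n\to C_n\to0\qquad(n\ge1),
\]
where $C_n$ is Cohen--Macaulay of codimension $r+1$. If $\fa$ is generated by $r+1$ variables, we can take $\sqrt I=\fa$.
\end{theorem}

\begin{proof}
Choose a bigraded presentation of $M$ over $S[X_1,\dots,X_r]$. Let $\alpha_i\ge0$ and $\beta_j\ge0$ be the internal degrees of $\varepsilon_i$ and $\rho_j$. Let $g$ be a variable of $S$. By prime avoidance there are forms $f,x_1,\dots,x_r\in\fa$ such that both $g,x_1,\dots,x_r$ and $f,x_1,\dots,x_r$ are regular sequences. If $\fa$ is generated by $r+1$ variables, we let $f,x_1,\dots,x_r$ be these variables and take $g=f$.

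Replace $x_1,\dots,x_r$ by powers of a common degree $e$, so large that $K=e-\deg f$ is at least every $\alpha_i$ and $\beta_j$. Put $x_0=g^Kf$. Then $x_0,\dots,x_r$ is a regular sequence of forms of degree $e$. Let $B=S/(x_0,\dots,x_r)$ and $\overline B=B/(f)$. The chosen presentation induces a presentation of $M$ over $\overline B[X_1,\dots,X_r]$. Let $\overline W_n$ and $\overline U_n$ be the modules of Section 2 for this presentation.

For $\ell\in\cL$, put $\kappa(\ell)=\alpha_i$ if $\ell\equiv-i$, and $\kappa(\ell)=\beta_j$ if $\ell\equiv j$, modulo $\omega$. In $A=B[X_1,\dots,X_r]$ define
\[
u_j'=g^{\beta_j}c_j+\sum_ig^{\alpha_i}\varphi_{ij}\frac{\iota(\varepsilon_i)}{w^{b_j-1}},
\]
\[
V'=A_1+Bw+\sum_jBu_j'+\sum_{\ell\in\cL}fg^{\kappa(\ell)}A_{1+\ell}+D_1.
\]
All coefficients of $u_j'$ have degree $\beta_j$. Hence the ideal $I$ attached to $V'$ by Lemma \ref{lift} is homogeneous.

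The terms of the new generators have levels greater than $H/2$, and $\kappa(\ell)$ depends only on $\ell$ modulo $\omega$. So the proof of Lemma \ref{generators} shows that $(V')^n$ is spanned by $D_n$, the monomials (a), the modules $fg^{\kappa(\ell)}A_{n+\ell}$ for $\ell\in\cL$, and the products $\mu w^ku_j'$ with $k\le b_j-1$. Thus $A_{[n,dn]}/(V')^n$ is the direct sum of a free $B$-module and $W_n'/U_n'$, where
\[
W_n'=\bigoplus_{\ell\in\cL}A_{n+\ell}/fg^{\kappa(\ell)}A_{n+\ell}
\]
and $U_n'$ is spanned by these products, taken modulo $D_n$.

Since $g$ is a non-zerodivisor modulo $(x_1,\dots,x_r)$, there are exact sequences
\[
0\to\overline B(-\kappa)\xrightarrow{\ g^\kappa\ }B/(fg^\kappa)\to S/(g^\kappa,x_1,\dots,x_r)\to0\qquad(0\le\kappa\le K).
\]
Multiplication by $g^{\kappa(\ell)}$ in level $\ell$ therefore embeds $\overline W_n$ in $W_n'$. By the definition of $u_j'$, it maps $\overline U_n$ onto $U_n'$. So $\overline W_n/\overline U_n$ embeds in $W_n'/U_n'$, and the cokernel is a direct sum of modules $S/(g^\kappa,x_1,\dots,x_r)$.

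By Proposition \ref{key}, $\overline W_n/\overline U_n$ is the direct sum of $M_n$ and a free $\overline B$-module. By Lemma \ref{lift} we obtain an embedding $M_n\to S/I^n$ whose cokernel is filtered by complete intersections of codimension $r+1$. The generator $\mu\varepsilon_i$ is sent to the class of a form of degree $\alpha_i+edn$, so we may take $s=ed$.
\end{proof}

\begin{remark}\label{constant}
Let $M_1,M_2,\dots$ be finitely generated modules with $M_n=M_{n_0}$ for all $n\ge n_0$. Let $X_1\colon M_n\to M_{n+1}$ be zero for $n<n_0$ and the identity for $n\ge n_0$, and let the other $X_i$ act as zero. Then $\bigoplus M_n$ is finitely generated. Hence Theorems \ref{main} and \ref{graded} apply to eventually constant sequences of modules, for any $r\ge1$.
\end{remark}

\section{Consequences for associated primes}

\begin{theorem}\label{ass}
Let $\qq\subset R$ be generated by a regular sequence of length at least $2$. Let $(\cA_n)$ be an eventually constant sequence of finite sets with $\Ass R/\qq\subseteq\cA_n\subseteq V(\qq)$. Then there is an ideal $I$ such that $\Ass R/I^n=\cA_n$ for all $n\ge1$.

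In particular, if $R$ is Cohen--Macaulay, every eventually constant sequence of finite sets of primes of height at least $3$ is the sequence of sets of embedded primes of the powers of an ideal.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} to $M_n=\bigoplus_{P\in\cA_n}R/P$. Then
\[
\cA_n=\Ass M_n\subseteq\Ass R/I^n\subseteq\Ass M_n\cup\Ass R/\qq=\cA_n.
\]
For the second statement, take $I=0$ if all the sets are empty. Otherwise choose $\qq$ to be generated by a regular sequence of length $2$ in the intersection of the given primes. Add the associated primes of $R/\qq$, which all have height $2$, to each set.
\end{proof}

This answers Question \ref{question}.

\begin{corollary}\label{count}
A function $h\colon\NN\to\NN$ has the form $\#\Ass R/I^n$ if and only if it is eventually constant. For any field $k$, every such function is realized by an ideal of $k[x,y,z]$ and by a homogeneous ideal of $k[x,y,z,v]$.
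\end{corollary}

\begin{proof}
Necessity is Brodmann's theorem \cite{Br1}. Conversely, choose distinct primes $P_1=(x,y),P_2,P_3,\dots$ of $k[x,y,z]$ containing $(x,y)$. Apply Theorem \ref{ass} to $\cA_n=\{P_1,\dots,P_{h(n)}\}$. In four variables the $P_i$ can be chosen homogeneous, and we argue in the same way with Theorem \ref{graded} and $\fa=(x,y)$.
\end{proof}

In positive characteristic, we can describe all sequences which occur in three variables.

\begin{corollary}\label{three}
Let $R=k[x,y,z]$, where $k$ is algebraically closed of positive characteristic. A sequence $(\cA_n)$ of finite sets of nonzero primes has the form $(\Ass R/I^n)$ if and only if
\begin{enumerate}
\item[(i)] it is eventually constant,
\item[(ii)] the members of $\cA_n$ of height one do not depend on $n$, and
\item[(iii)] the minimal elements among the other members of $\cA_n$ do not depend on $n$.
\end{enumerate}
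\end{corollary}

\begin{proof}
A nonzero ideal has the form $I=hJ$, where $J=R$ or $\height J\ge2$. The exact sequence $0\to R/J^n\to R/I^n\to R/(h^n)\to0$ gives $\Ass R/I^n=\Ass R/(h)\cup\Ass R/J^n$. Together with \cite{Br1}, this proves necessity. It also reduces sufficiency to the case without primes of height one.

In that case, let $Z$ be the curve defined by the members of height $2$. By (iii), neither $Z$ nor the set of members outside $Z$ depends on $n$. The latter are maximal ideals, and we obtain them by multiplying by their product. So we may assume that all members lie on $Z\ne\emptyset$. Cowsik and Nori \cite{CN} proved that affine curves in positive characteristic are set-theoretic complete intersections. Hence $Z$ is defined by a regular sequence of length $2$, and Theorem \ref{ass} applies.
\end{proof}

Since Theorem \ref{main} holds in every ring, we can apply it in an extended Rees algebra. This removes the complete intersection hypothesis. For an ideal $\fa$, let $\overline A(\fa)$ be the finite set of centers of its Rees valuations.

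\begin{theorem}\label{support}
Let $R$ be a normal affine domain over an algebraically closed field $k$, and let $\fa$ be a proper ideal of height at least $2$. Let $(\cA_n)$ be an eventually constant sequence of finite sets with $\overline A(\fa)\subseteq\cA_n\subseteq V(\fa)$. Then there is an ideal $I$ with $\sqrt I=\sqrt\fa$ and $\Ass R/I^n=\cA_n$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Replacing $\fa$ by the integral closure of a suitable power, we may assume that $\cR=R[\fa\tau,\tau^{-1}]$ is normal. Then $G=\cR/(\tau^{-1})$ has no embedded primes, and the contractions of its minimal primes to $R$ are the members of $\overline A(\fa)$. In particular,
\begin{equation}\label{assa}
\Ass R/\fa^m\subseteq\overline A(\fa)\quad\text{for all }m\ge1.
\end{equation}
Every component of $G$ has dimension $\dim R$, so no minimal prime contains $G_+$. Each component $E'$ of $E=\Proj G$ has dimension $\dim R-1$ and maps onto $V(P)$ for some $P\in\overline A(\fa)$. The fibers of this map are projective. They have positive dimension because $\height P\ge2$.

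\emph{Step 1: a regular sequence.}
Embed $E$ as a locally closed subscheme of a projective space over $k$ by finitely many elements of $G_1$. Let $f$ be a general linear combination of them. Then $f$ is a non-zerodivisor on $G$. Put $B=G/(f)$ and $\Sigma=\Proj B$.

The hyperplane section $\Sigma$ meets every fiber of each map $E'\to V(P)$. It has no embedded points, since $E$ has none and $f$ is general. If $\dim E'\ge2$, then $E'\cap\Sigma$ is irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jo}, so its generic point lies over $P$. If $\dim E'=1$, then $P$ is maximal. Hence all associated points of $\Sigma$ lie over $\overline A(\fa)$, and
\begin{equation}\label{assB}
\Ass_RB_m\subseteq\overline A(\fa)\quad\text{for }m\gg0.
\end{equation}
Moreover, $\Sigma$ maps onto $V(\fa)$. Let $x_0=\tau^{-1}$, and let $x_1\in\cR_1$ be a lift of $f$. This is a regular sequence of degrees $-1$ and $1$ with $\cR/(x_0,x_1)=B$.

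\emph{Step 2: a presentation.}
Suppose that $\cA_n$ is constant for $n\ge n_0$. List the pairs $(P,a)$ with $1\le a\le n_0$ and $P\in\cA_a$ as $(P_i,a_i)$, $1\le i\le p$. Choose $Q_i\in\Sigma$ over $P_i$.

Every homogeneous ideal $J\subseteq B$ agrees in large degrees with an ideal generated by elements of $J$ whose degrees are even, arbitrarily large and arbitrarily far apart. To see this, choose such elements one at a time. If the ideal generated so far does not agree with $J$ in large degrees, then it differs from $J$ in \emph{every} large degree, because $B$ is standard graded. So it can be enlarged, and the process stops since $B$ is Noetherian.

Take generators $\varepsilon_i$ of degree $a_i$ over $B[t]$. For each $i$, impose the relations $h\varepsilon_i$, where $h$ runs through such elements for $J=Q_i$. If $a_i<n_0$, also impose the relations $ht\varepsilon_i$, where $h$ runs through such elements for $J=B$. Give each relation the index
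\begin{equation}\label{index}
j=\tfrac12\deg h-i.
\end{equation}
We choose the degrees so that these indices are positive and distinct, and we assign the zero relation to each unused index below the largest one.

Let $M$ be the resulting module. Then $M_n=\bigoplus_{a_i\le n}B/J_{i,n}$, and only finitely many ideals $J_{i,n}$ occur. In large degrees, $J_{i,n}$ agrees with $Q_i$ if $a_i=\min\{n,n_0\}$, and with $B$ otherwise. Choose $m_0\ge1$ such that these agreements and \eqref{assB} hold in all degrees $m\ge m_0$.

\emph{Step 3: the ideal.}
Let $\cI\subset\cR$ be the ideal constructed from this presentation in Theorem \ref{main}. The monomial $t^m\in A_{[1,d]}$ corresponds to $x_0^{d-m}x_1^m$, which has degree $2m-d$ in $\cR$. The exponents of $t$ in the two terms of $u_j$ differ by $i+j$ when $\rho_j\ne0$. So \eqref{index} says that $u_j$ is homogeneous, and hence so is $\cI$.

Choose $D\ge d+1+m_0$ such that $\cI$ is generated in degrees at most $D$. Define $I\subseteq\fa^D$ by $I\tau^D=\cI_D$. Since $x_0^{d+1}\in\cI$, we have $\fa^{D+d+1}\subseteq I$. Since $\cR_a\cR_b=\cR_{a+b}$ for $a,b\ge0$, we have $I^n\tau^{Dn}=(\cI^n)_{Dn}$. Therefore
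\[
\fa^{Dn}/I^n\cong(\cR/\cI^n)_{Dn}.
\]
By Remark \ref{monomials}, the cyclic summands of $M_n$ and the factors of $C_n$ are generated by homogeneous elements of $\cR$ of degree at most $(d+1)n\le Dn-m_0$. Thus $\fa^{Dn}/I^n$ has a submodule
\[
\bigoplus_{a_i=\min\{n,n_0\}}(B/Q_i)_{m_i},\qquad m_i\ge m_0,
\]
and the quotient is filtered by modules $B_m$ with $m\ge m_0$. Each $(B/Q_i)_{m_i}$ is a nonzero torsion-free $R/P_i$-module, so the associated primes of this submodule form the set $\cA_n$. By \eqref{assa} and \eqref{assB}, $R/I^n$ has no other associated primes.
\end{proof}

\begin{remark}
Let $R$ be a polynomial ring over $k$, and let $Z$ be a closed set of codimension at least $2$ whose ideal has a Noetherian symbolic Rees algebra. For example, $Z$ may be smooth, or a union of coordinate subspaces \cite{HHT}. For a suitable symbolic power $\fa$, the set $\overline A(\fa)$ consists of the generic points of $Z$. Theorem \ref{support} then says that eventual constancy is the only restriction on the embedded primes of the powers of an ideal with zero set $Z$.

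We do not decide whether this holds for every $Z$. For a curve germ it is equivalent to being a set-theoretic complete intersection, by the proof of Theorem \ref{local} below.
\end{remark}

\section{Consequences for depth and syzygies}

Let $R$ be a regular ring, and let $Z$ be a closed subset of its spectrum of pure codimension $c\ge2$. Call a function $f\colon\NN\times Z\to\ZZ$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $0\le f(n,P)\le\height P-c$ for all $n$ and $P$,
\item[(ii)] the set $\{P\in Z\mid\height P-f(n,P)\ge j\}$ is closed for all $n$ and $j$, and
\item[(iii)] there is an $n_0$ such that $f(n,P)=f(n_0,P)$ for all $n\ge n_0$ and all $P$.
\end{enumerate}
If $V(I)=Z$, then $\depth(R/I^n)_P$ is admissible. Indeed, (i) is clear, (ii) is the semicontinuity of projective dimension, and (iii) is a theorem of Kimura \cite[Theorem 1.1]{Ki}.

\begin{theorem}\label{local}
Suppose that $Z$ is the zero set of a regular sequence. Then the functions $\depth(R/I^n)_P$ of the ideals $I$ with $V(I)=Z$ are exactly the admissible functions. Conversely, if $R$ is local and all admissible functions occur, then $Z$ is the zero set of a regular sequence.
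\end{theorem}

\begin{proof}
Let $Z=V(\qq)$ with $\qq$ generated by a regular sequence, and let $B=R/\qq$. Let $f$ be admissible and fix $n$. Put $\delta(P)=\dim B_P-f(n,P)$. The closed sets $Z_j=\{P\mid\delta(P)\ge j\}$ decrease and have empty intersection, so $Z_j=\emptyset$ for $j\gg0$.

For $j\ge1$ with $Z_j\neq\emptyset$, write $Z_j=V(\fa_j)$ with $\fa_j\subset B$. Since $B$ is Cohen--Macaulay, (i) shows that $\fa_j$ has grade at least $j$. As in \cite{AB}, we dualize a free $B$-resolution $G_\bullet$ of $B/\fa_j$ and obtain an exact sequence
\[
0\to G_0^*\to\dots\to G_j^*\to L_j\to0
\]
with $\Ext_B^j(L_j,B)\cong B/\fa_j$. Thus $(L_j)_P$ has projective dimension $j$ over $B_P$ if $P\in Z_j$. It is free otherwise, because then $(G_\bullet)_P$ is split exact. For $M_n=B\oplus\bigoplus_jL_j$ we get $\pd_{B_P}(M_n)_P=\delta(P)$, that is, $\depth(M_n)_P=f(n,P)$.

By (iii), the sequence $(M_n)$ can be chosen eventually constant. Let $I$ be given by Theorem \ref{main}. Since $\depth(C_n)_P=\dim B_P\ge\depth(M_n)_P$, the depth lemma gives $\depth(R/I^n)_P=f(n,P)$.

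Conversely, let $R$ be local and suppose that the admissible function $\height P-c$ occurs. Then $R/I^n$ is Cohen--Macaulay for all $n$. Burch's inequality \cite{Bu} bounds the analytic spread of $I$ by $\dim R-\min_n\depth R/I^n=c$. Hence a power of $I$ has a reduction generated by $c$ elements. These define $Z$ and form a regular sequence.
\end{proof}

From now on, $S$ is a standard graded polynomial ring over a field $k$, with maximal homogeneous ideal $\mm$. The first syzygy module of an ideal of $S$ is reflexive. We show that, for eventually constant sequences, there is no other restriction. Call two graded modules \emph{stably equivalent} if they become isomorphic after a shift and the addition of graded free modules.

\begin{theorem}\label{syz}
Assume that $k$ is infinite and $\dim S\ge2$. Let $(N_n)$ be an eventually constant sequence of finitely generated graded reflexive $S$-modules. Then there is a homogeneous ideal $I\subset S$ of height $2$ such that the first syzygy module of $I^n$ is stably equivalent to $N_n$ for all $n\ge1$.
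\end{theorem}

\begin{proof}
Since $N_n$ is reflexive, there is a graded exact sequence $0\to N_n\to F\to E\to0$ with $F$ free and $E\ne0$ torsion-free. We apply Bourbaki's construction \cite[VII, \S4.9]{Bo} to $E$. If $E$ has rank at least $2$, a general element $\sigma$ of large degree is part of a basis of $E$ at every prime of height at most one. The depth lemma then shows that $E/S\sigma$ is torsion-free. Repeating this, we find a graded free submodule $F'\subseteq E$ such that $E/F'$ is torsion-free of rank one.

As $S$ is factorial, $E/F'$ is a shift of a homogeneous ideal $J_n$ which equals $S$ or has height at least $2$. The kernel of $F\to E/F'$ is isomorphic to $N_n\oplus F'$. So the second syzygy module of $M_n=S/J_n$ is stably equivalent to $N_n$.

Choose the $J_n$ eventually constant, and apply Theorem \ref{graded} with $r=1$ and $\fa=\mm\cap\bigcap_nJ_n$. By the horseshoe lemma, a second syzygy module of $S/I^n$ is an extension of one of $C_n$ by one of $M_n(-sn)$. The former is free because $\pd C_n=2$. Hence the extension splits.
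\end{proof}

Rao \cite{Rao} proved that every graded module of finite length in four variables is, up to a shift, the Hartshorne--Rao module of a curve in $\PP^3$. The same holds for all thickenings at once.

\begin{corollary}\label{rao}
Assume that $k$ is infinite and $\dim S=4$. Let $(L_n)$ be an eventually constant sequence of graded $S$-modules of finite length. There is a homogeneous ideal $I$ such that, for all $n\ge1$, $I^n$ is the saturated ideal of a locally Cohen--Macaulay curve in $\PP^3$, and $H^1_\mm(S/I^n)$ is a shift of $L_n$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{syz} to third syzygy modules $N_n$ of $L_n$. These are locally free away from $\mm$, so $S/I^n$ is Cohen--Macaulay of codimension $2$ there. Up to shifts, we have $H^0_\mm(S/I^n)\cong H^2_\mm(N_n)=0$ and $H^1_\mm(S/I^n)\cong H^3_\mm(N_n)\cong L_n$.
\end{proof}

Our last consequence uses modules whose components grow. The socle dimension of $S/I^n$ is its Betti number in homological degree $\dim S$, so it is eventually polynomial in $n$ by \cite{Ko}. Abdolmaleki and Kumashiro \cite{AK} recently showed that the signs of its first differences can be prescribed on an initial interval. We can prescribe all its values.

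\begin{corollary}\label{socle}
A function $h\colon\NN\to\ZZ_{\ge0}$ is the socle dimension of $S/I^n$, for a homogeneous ideal $I$ in some polynomial ring $S$ over $k$, if and only if it is eventually polynomial. In this case one can arrange that $H^0_\mm(S/I^n)\cong k^{h(n)}$ for all $n\ge1$.
\end{corollary}

\begin{proof}
Suppose that $h$ agrees for large $n$ with a polynomial $\pi$. We first show that $\pi$ is the Hilbert polynomial of a finitely generated graded module over some $k[X_1,\dots,X_r]$, $r\ge1$. This is clear if $\pi$ is constant. Otherwise $\pi$ has degree $m\ge1$ and leading coefficient $e/m!$ for a positive integer $e$. Subtract the Hilbert polynomial of $k[X_1,\dots,X_{m+1}](-a)^e$. For $a\gg0$ the difference has degree $m-1$ and positive leading coefficient, so induction applies.

After truncating this module and adding copies of $k$ in finitely many degrees, we obtain a module $M=\bigoplus_{n\ge1}M_n$ with $\dim_kM_n=h(n)$ for all $n$. Let $S=k[y_0,\dots,y_r,z]$ act on $M$ through $S/\mm$, and place $M$ in internal degree $0$. Apply Theorem \ref{graded} with $\fa=(y_0,\dots,y_r)$. Since $C_n$ has depth $1$, we get $H^0_\mm(S/I^n)\cong M_n(-sn)$.
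\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} R. Abdolmaleki and S. Kumashiro, \emph{Prescribed initial behavior of $\mu(I^k)$}, arXiv:2606.22933.

\bibitem{AB} M. Auslander and M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).

\bibitem{BHH} S. Bandari, J. Herzog and T. Hibi, \emph{Monomial ideals whose depth function has any given number of strict local maxima}, Ark. Mat. 52 (2014), 11--19.

\bibitem{BHR} S. Bayati, J. Herzog and G. Rinaldo, \emph{On the stable set of associated prime ideals of a monomial ideal}, Arch. Math. 98 (2012), 213--217.

\bibitem{Bo} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, 1989.

\bibitem{Br1} M. Brodmann, \emph{Asymptotic stability of $\Ass(M/I^nM)$}, Proc. Amer. Math. Soc. 74 (1979), 16--18.

\bibitem{Br2} M. Brodmann, \emph{The asymptotic nature of the analytic spread}, Math. Proc. Cambridge Philos. Soc. 86 (1979), 35--39.

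\bibitem{Bru} W. Bruns, \emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra 39 (1976), 429--439.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{Bu} L. Burch, \emph{Codimension and analytic spread}, Proc. Cambridge Philos. Soc. 72 (1972), 369--373.

\bibitem{CN} R. C. Cowsik and M. V. Nori, \emph{Affine curves in characteristic $p$ are set theoretic complete intersections}, Invent. Math. 45 (1978), 111--114.

\bibitem{HNTT} H. T. H\`a, H. D. Nguyen, N. V. Trung and T. N. Trung, \emph{Depth functions of powers of homogeneous ideals}, Proc. Amer. Math. Soc. 149 (2021), 1837--1844; arXiv:1904.07587.

\bibitem{HH} J. Herzog and T. Hibi, \emph{The depth of powers of an ideal}, J. Algebra 291 (2005), 534--550.

\bibitem{HHT} J. Herzog, T. Hibi and N. V. Trung, \emph{Symbolic powers of monomial ideals and vertex cover algebras}, Adv. Math. 210 (2007), 304--322.

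\bibitem{HS} C. Huneke and I. Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\bibitem{Jo} J.-P. Jouanolou, \emph{Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem{KMOR} D. Katz, S. McAdam, J. S. Okon and L. J. Ratliff, Jr., \emph{Essential prime divisors and projectively equivalent ideals}, J. Algebra 109 (1987), 468--478.

\bibitem{Ki} K. Kimura, \emph{Asymptotic stability of depths of localizations of modules}, arXiv:2207.07807.

\bibitem{Ko} V. Kodiyalam, \emph{Homological invariants of powers of an ideal}, Proc. Amer. Math. Soc. 118 (1993), 757--764.

\bibitem{MR} S. McAdam and L. J. Ratliff, Jr., \emph{Sporadic and irrelevant prime divisors}, Trans. Amer. Math. Soc. 303 (1987), 311--324.

\bibitem{Rao} A. P. Rao, \emph{Liaison among curves in $\PP^3$}, Invent. Math. 50 (1979), 205--217.

\bibitem{Ra} L. J. Ratliff, Jr., \emph{A brief survey and history of asymptotic prime divisors}, Rocky Mountain J. Math. 13 (1983), 437--459.

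\bibitem{RS} R. Rissner and I. Swanson, \emph{Fluctuations in depth and associated primes of powers of ideals}, arXiv:2309.15083.

\bibitem{WS} S. J. Weinstein and I. Swanson, \emph{Predicted decay ideals}, Comm. Algebra 48 (2020), 1089--1098.

\end{thebibliography}

\end{document}
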